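\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Sp}{\operatorname{Spect}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title{Spectral Submanifolds under Resonant Damping:\\
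Existence and Uniqueness for Almost Every Forcing Frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The theory of spectral submanifolds (SSMs) in quasiperiodically forced systems excludes integer relations among the real parts of the eigenvalues. The unforced theory only excludes relations among the eigenvalues themselves. We show that in analytic systems the weaker condition suffices for typical forcing frequencies. If the master modes share no decay rate with the remaining modes, an analytic SSM exists along every Diophantine ray of frequencies, outside a set of Hausdorff dimension zero. It is unique in the same smoothness class as the unforced SSM. Internal resonances and Jordan blocks are allowed, and no nondegeneracy is required of the forcing. For a semisimple linear part, the admissible forcing amplitude is proportional to the Diophantine constant. If decay rates are shared, the SSM still persists outside a frequency set of small measure. Counterexamples show that the exceptional sets cannot be avoided, and that the nonresonance condition and the linear amplitude threshold are optimal.
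\end{abstract}

\section{Introduction}

Shaw and Pierre \cite{SP} proposed to reduce damped nonlinear oscillations to invariant manifolds tangent to modal subspaces. There are usually infinitely many such manifolds. Haller and Ponsioen \cite{HP} single out the smoothest one as the \emph{spectral submanifold} (SSM) and give two existence and uniqueness theorems for it. Their Theorem 3, deduced from Cabr\'e, Fontich and de la Llave \cite{CFL}, covers unforced systems and excludes resonances between the eigenvalues inside and outside the modal subspace. Their Theorem 4, deduced from Haro and de la Llave \cite{HL}, covers small quasiperiodic forcing, but excludes resonances between the \emph{real parts} of these eigenvalues.

The stronger assumption has remained part of the forced theory (see, e.g., Breunung and Haller \cite{BH} and Li et al. \cite{LJH}). For general time dependence, Haller and Kaundinya \cite{HK} obtain non-unique manifolds whose guaranteed smoothness is limited by a spectral gap. Buza \cite{Buza} obtains unique smoothest manifolds under nonresonance conditions on the Sacker--Sell spectrum, which again consists of the real parts in the unforced limit. Kogelbauer and de la Llave \cite{KL} allow resonances, but treat autonomous systems and obtain finite smoothness.

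Resonances of real parts are built into common damping models. Under stiffness-proportional damping, underdamped decay rates are proportional to the squared undamped frequencies, which have integer ratios in many symmetric structures. Under mass-proportional damping, all underdamped modes decay at the same rate. Changing the damping coefficient removes neither resonance.

A simple system indicates what can be expected in such cases:
\begin{equation}\label{eq:toy}
\dot y=-y,\qquad \dot z=(-2+i)z+\epsilon\left[ia(\phi)z+g(\phi)y^2\right],\qquad\dot\phi=\Omega,
\end{equation}
with $y\in\R$, $z\in\C$ and $\phi\in\T^k$. The surface $z=h(\phi)y^2$ is invariant if
\begin{equation}\label{eq:toyh}
\partial_\Omega h=i(1+\epsilon a)h+\epsilon g,\qquad \partial_\Omega=\textstyle\sum_j\Omega_j\partial_{\phi_j}.
\end{equation}
For $a=0$, this equation has the small divisors $\ip{p,\Omega}-1$, $p\in\mathbb Z^k$. It is solvable for almost every $\Omega$, though in general not for every $\Omega$. In a general system, the scalar coefficient in \eqref{eq:toyh} becomes a quasiperiodic matrix. This matrix need not have a Floquet form, so even the divisors are not defined in advance.

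Floquet forms are the subject of reducibility theory. Jorba and Sim\'o \cite{JS} obtain them on parameter sets of large measure. Full-measure results are due to Eliasson \cite{E92} for the Schr\"odinger equation, to Krikorian \cite{Kr} for compact groups, and to He and You \cite{HeY} for generic matrix families. For SSMs, one must also control the resonances of the Floquet exponents with the forcing, and do so for a given linear part that may have multiple eigenvalues.

Here we prove that the unforced nonresonance condition is sufficient for this purpose. It makes the overall scale of the frequency vector a transversality parameter. We carry this transversality through an almost reducibility scheme in the manner of Eliasson \cite{E01} and invert the homological operator directly. We then show by counterexamples that the natural strengthenings of our statements are false. All proofs are in the appendices.

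\section{Set up}

We consider the system
\begin{equation}\label{eq:sys}
\dot x=Ax+f_0(x)+\epsilon f_1(x,\phi;\epsilon),\qquad\dot\phi=\Omega,\qquad f_0(x)=\mathcal O(|x|^2),
\end{equation}
with $x\in\R^N$, $\phi\in\T^k=\R^k/2\pi\mathbb Z^k$ and $k\ge1$. The functions $f_0$ and $f_1$ are real analytic for small $x$ and $\epsilon$ and for all $\phi$. All eigenvalues of $A$ have negative real parts. We write $\jmath$ for the size of the largest Jordan block of $A$, so that $\jmath=1$ if $A$ is semisimple.

For small $\epsilon$ and any $\Omega$, the origin continues to a unique attracting invariant torus $x=x_\epsilon(\phi)=\mathcal O(\epsilon)$. Following \cite{HP}, we call it the \emph{nonlinear normal mode} (NNM).

We fix $\tau>k-1$, write $|p|=\sum|p_j|$, and define the Diophantine sets
\[
\cD(\gamma)=\left\{\omega\in\R^k:\ |\ip{p,\omega}|\ge\gamma|p|^{-\tau}\ \text{ for all }p\in\mathbb Z^k\setminus\{0\}\right\}.
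\]
Within any fixed ball, the complement of $\cD(\gamma)$ has measure $\mathcal O(\gamma)$.

\section{Spectral geometry: Resonances and regular SSMs}

\subsection{Spectral quotients and nonresonance conditions}

Let $E$ be a nontrivial proper spectral subspace, i.e., a sum of real generalized eigenspaces of $A$. Let $F$ be the sum of the remaining ones. We write $x=(y,z)\in E\times F$ and $A=A_y\oplus A_z$, and use a Euclidean norm in which $E\perp F$. The spectral quotients of \cite{HP} are
\[
\sigma(E)=\mathrm{Int}\left[\frac{\min_{\Sp A_z}\re\lambda}{\max_{\Sp A_y}\re\lambda}\right],\qquad
\Sigma(E)=\mathrm{Int}\left[\frac{\min_{\Sp A}\re\lambda}{\max_{\Sp A_y}\re\lambda}\right]\ge\sigma(E).
\]
Let $\ip{m,\lambda}_E$ denote the combination of the eigenvalues of $A_y$ with nonnegative integer coefficients $m$. We use three conditions, each required for all $\lambda_l\in\Sp A_z$:
\begin{align}
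\ip{m,\lambda}_E&\ne\lambda_l, &&2\le|m|\le\sigma(E),\tag{N}\\
\ip{m,\re\lambda}_E&\ne\re\lambda_l, &&2\le|m|\le\Sigma(E),\tag{R}\\
\re\lambda_j&\ne\re\lambda_l, &&\lambda_j\in\Sp A_y.\tag{G}
\end{align}
Theorem 3 of \cite{HP} assumes (N) and gives an unforced SSM, $z=h^0(y)$, that is unique in the class $C^{\sigma(E)+1}$. Theorem 4 of \cite{HP} assumes (R), which implies (N), and gives a forced SSM that is unique in the class $C^{\Sigma(E)+1}$. The gap condition (G) is not listed there. It is what makes the tangent bundle of the SSM persist for all $\Omega$, and it cannot be omitted (Theorem \ref{thm:opt}(vi)).

\subsection{Regular spectral submanifolds}

Near the NNM, we use coordinates of the form
\begin{equation}\label{eq:coords}
x=x_\epsilon(\phi)+Q(\phi)(y,z),\qquad |Q(\phi)-I|\le\tfrac14,
\end{equation}
with a real analytic matrix $Q$. An \emph{invariant graph} is a set $z=h(y,\phi)$, with $y$ small and $h(0,\phi)=0$, that contains the forward trajectories of all its points close enough to the NNM. It is \emph{of class $C^n$ in $y$} if its $y$-derivatives up to order $n$ exist and are continuous in $(y,\phi)$.

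\begin{defn}
System \eqref{eq:sys} has a \emph{regular SSM} over $E$ if, in some coordinates \eqref{eq:coords},
\begin{description}
\item[(i)] there is a real analytic invariant graph $z=h(y,\phi)$ with $h=\mathcal O(|y|^2)$;
\item[(ii)] every invariant graph of class $C^{\sigma(E)+1}$ in $y$ coincides with it near the NNM.
\end{description}
\end{defn}

The competitors in (ii) need not be tangent to the SSM or differentiable in $\phi$. The tangent spaces $Q(\phi)E$ have slope at most $1/3$ over $E$. A regular SSM is therefore a graph in any coordinates \eqref{eq:coords}, and does not depend on the choice of $Q$.

\section{Spectral submanifolds under resonant damping}

\subsection{Main results}

\begin{thm}\label{thm:main}
{\rm[\textbf{Existence and uniqueness of SSMs for almost every frequency}]}
Assume {\rm(N)} and {\rm(G)}. There are constants $c,C>0$ such that the following hold whenever
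\[
0<\gamma\le1,\qquad\omega\in\cD(\gamma),\qquad|\epsilon|\le c\,\gamma^{\jmath}.
\]
\begin{description}
\item[(i)] For all $s\ge1$ outside a set of Hausdorff dimension zero, system \eqref{eq:sys} with $\Omega=s\omega$ has a regular SSM over $E$.
\item[(ii)] Its tangent spaces $Q(\phi)E$ along the NNM satisfy $|Q-I|\le C|\epsilon|$.
\end{description}
\end{thm}

\begin{cor}\label{cor}
Assume {\rm(N)} and {\rm(G)}.
\begin{description}
\item[(i)] For almost every $\Omega\in\R^k$ there is an $\epsilon_0>0$ such that a regular SSM exists for almost every $\epsilon\in[-\epsilon_0,\epsilon_0]$.
\item[(ii)] For every small $\epsilon\neq0$, a regular SSM exists for all $\Omega$ in a fixed ball outside a set of measure $\mathcal O(|\epsilon|^{1/\jmath})$.
\end{description}
\end{cor}

By excluding a frequency set of small positive measure, we can also drop (G) and obtain uniform estimates.

\begin{thm}\label{thm:pers}
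{\rm[\textbf{Persistence of SSMs without a spectral gap}]}
Assume only {\rm(N)}. For any $\gamma,\eta\in(0,1]$ there are $\epsilon_0,\delta,C>0$ with the following property. If $\omega\in\cD(\gamma)$ and $|\epsilon|\le\epsilon_0$, then for all $s\in[1,2]$ outside a set of measure at most $\eta$:
\begin{description}
\item[(i)] System \eqref{eq:sys} with $\Omega=s\omega$ has a regular SSM over $E$.
\item[(ii)] The functions $Q$ and $h$ are holomorphic for $|y|<\delta$, $|\im\phi|<\delta$, where they satisfy $|Q-I|+|h-h^0|\le C|\epsilon|$.
\end{description}
\end{thm}

\begin{proof}
We solve the linear homological equation in Appendix \ref{app:lin}. Theorems \ref{thm:main} and \ref{thm:pers} and Corollary \ref{cor} are deduced in Appendix \ref{app:non}.
\end{proof}

Thus every analytic SSM provided by the unforced theorem survives small quasiperiodic forcing for most frequencies, with the same uniqueness class.

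\subsection{Optimality}

A set is called residual if it contains a countable intersection of open dense sets.

\begin{thm}\label{thm:opt}
{\rm[\textbf{Non-existence of SSMs}]}
The following hold within the class of analytic systems \eqref{eq:sys} with $f_0=0$.
\begin{description}
\item[(i)] For any $A,E$ violating {\rm(N)}, there is a forcing with no regular SSM for any $\Omega$ and any $\epsilon\ne0$.
\item[(ii)] Let $k\ge2$. For any $A,E$ satisfying {\rm(N)} but not {\rm(R)}, there is a forcing with the following property. For every rationally independent $\omega$ and every $\epsilon\ne0$, no regular SSM exists at $\Omega=s\omega$ for a residual set of $s>0$.
\item[(iii)] For $k\ge2$, there is a system satisfying {\rm(N)} and {\rm(G)} that, for every rationally independent $\Omega$, has no regular SSM for a residual set of $\epsilon$.
\item[(iv)] For $k\ge2$, there are $c_1>0$ and a system satisfying {\rm(N)} and {\rm(G)}, with $\jmath=1$, that has no regular SSM for almost every $(\epsilon,\Omega)$ with $|\Omega_1|+|\Omega_2|<c_1\epsilon$.
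\item[(v)] For $k\ge3$, there are a rationally independent $\omega$ and a system satisfying {\rm(N)} and {\rm(G)} that has no regular SSM at $\Omega=s\omega$ for any $s>0$ and any $\epsilon\ne0$.
\item[(vi)] For $k=1$, there is a system satisfying {\rm(N)} and {\rm(R)}, but not {\rm(G)}, that has no regular SSM for $|\Omega-1|<2|\epsilon|$.
\end{description}
\end{thm}

\begin{proof}
The examples are constructed in Appendix \ref{app:ex}.
\end{proof}

By (i), condition (N) is necessary. By (ii), the exceptional set in Theorem \ref{thm:main} can be dense and uncountable whenever (R) fails and $k\ge2$. By (iii), almost every $\epsilon$ cannot be replaced with every $\epsilon$ in Corollary \ref{cor}(i).

One might also hope for a single amplitude threshold below which almost all frequencies are good. Statement (iv) rules this out. Indeed, the set $\cD(2\gamma)=\gamma\cD(2)$ meets the region in (iv) in positive measure once $\epsilon/\gamma$ is large. For semisimple $A$, the threshold $c\gamma$ is therefore optimal up to the constant. By (v), some arithmetic condition on $\omega$ is needed for $k\ge3$. By (vi), the exceptional set in Theorem \ref{thm:pers} can contain intervals.

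\subsection{Applications to specific spectral subspaces}

Table 1 summarizes the resulting classification. For a fast spectral subspace satisfying (G), condition (R) holds automatically. The new cases are slow and intermediate subspaces violating (R), and all subspaces violating (G).

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Spectrum} & \textbf{Frequencies with an SSM on a Diophantine ray} & \textbf{Source}\\
\hline\hline
(R) and (G) & all & \cite{HP,HL}\\
\hline
(N) and (G) & all but a set of Hausdorff dimension zero & Theorem \ref{thm:main}\\
\hline
(N) & all but a set of small measure & Theorem \ref{thm:pers}\\
\hline
(N) fails & none, for a suitable forcing & Theorem \ref{thm:opt}\\
\hline
\end{tabular}

\smallskip
Table 1: Existence of SSMs under small forcing.
\end{center}

\begin{example}
[\emph{Proportionally damped oscillator}] Consider a variant of the Shaw--Pierre system,
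\[
\ddot q+cK\dot q+Kq+\tfrac12\begin{pmatrix}q_1^3\\0\end{pmatrix}=\epsilon F_1(\phi),\qquad K=\begin{pmatrix}2&-1\\-1&2\end{pmatrix},\qquad 0<c<1,
\]
with any analytic forcing $F_1$. The eigenvalues are
\[
-\tfrac c2\pm i\sqrt{1-\tfrac14c^2},\qquad-\tfrac{3c}2\pm i\sqrt{3-\tfrac94c^2}.
\]
For the slow mode, $\sigma(E)=3$ and (R) fails for every $c$. A failure of (N) would require $3-\frac94c^2$ to equal $1-\frac14c^2$ or $9(1-\frac14c^2)$, which is impossible for $0<c<1$. Theorem \ref{thm:main} therefore gives an analytic slow SSM, unique in the class $C^4$. If the damping is $c\dot q$ instead, then (G) fails and (N) is vacuous. In that case, Theorem \ref{thm:pers} applies to either mode.
\end{example}

\section{Relevance for model reduction}

Forced SSMs are computed in practice from expansions $z=\sum_m h_m(\phi)y^m$. For the frequencies covered by our theorems, such an expansion converges near the NNM to a uniquely defined invariant manifold, even if the decay rates are resonant. There is then no need to enlarge the reduced model in order to restore (R). Theorem \ref{thm:pers} also justifies using the unforced SSM as an $\mathcal O(\epsilon)$ approximation on a domain independent of $\epsilon$.

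Expansions in $\epsilon$ require more caution. By Theorem \ref{thm:opt}(iii), amplitudes without a regular SSM can be dense. The analytic dependence on $\epsilon$ that holds under (R) and (G) therefore has no counterpart here.

\section{Conclusions}

For analytic systems, we have shown that the unforced nonresonance condition (N) is the exact spectral condition under which SSMs survive arbitrary small forcing at typical frequencies. Resonances among decay rates only decide how large the set of exceptional frequencies can be.

Our results have some limits. The exceptional set depends on $\epsilon$ and on the nonlinearities, and is not given by explicit inequalities. In Theorem \ref{thm:main}, the local domain of the SSM depends on $s$. The proof uses analyticity in an essential way, so finitely smooth systems are not covered. Finally, we do not decide whether the exponent $\jmath$ is optimal when $\jmath>1$, or whether an arithmetic condition is needed when $k=2$.

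\appendix

\section{Notation and two lemmas}

\subsection{Norms and the homological operator}

We complexify all spaces. Let $\cA_a$ be the space of scalar, vector or matrix functions on $\T^k$ with finite norm $\|u\|_a=\sum_p|\hat u_p|e^{a|p|}$. This norm is submultiplicative. Functions in $\cA_a$ are bounded and holomorphic on the strip $|\im\phi|:=\max_j|\im\phi_j|<a$. Conversely, the supremum over this strip controls $\|u\|_{a'}$ for $a'<a$. We write $u_\theta=u(\cdot+\theta)$, so that $\|u_\theta\|_a\le\|u\|_{a+|\im\theta|}$.

An invertible matrix function $U$ \emph{conjugates} $M$ to $M'$ if $\partial U=MU-UM'$. Here $\partial=\partial_\omega$ unless stated otherwise. Let $P$ be the projection onto $E$ along $F$. A matrix is \emph{block-diagonal} if it commutes with $P$. Taking the block-diagonal or the off-diagonal part of a matrix does not increase its norm.

Put $\ell=\max\{\sigma(E),1\}$. Let $\cV$ be the space of vector fields $(y,z)\mapsto(Xz,h(y))$, where $X:F\to E$ is linear and $h:E\to F$ is a polynomial of degree at most $\ell$ with $h(0)=0$. Block-diagonal matrices act on $\cV$ through the representation $\varrho$ and its derivative $\cL=D\varrho(I)$:
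\[
\varrho(U)\xi=U\circ\xi\circ U^{-1},\qquad \cL(M)\xi=M\xi-D\xi\,Mx .
\]
Both preserve the $X$-component and each homogeneous component of $h$. If the two blocks of $M$ have eigenvalues $\mu_j$ and $\mu_l$, then $\cL(M)$ has the eigenvalues
\begin{equation}\label{eq:specL}
\mu_j-\mu_l,\qquad\mu_l-\ip{m,\mu}_E,\quad1\le|m|\le\ell .
\end{equation}
Hence (N) says precisely that $\cL(A)$ is invertible.

\subsection{Elimination of nonresonant terms}

The first lemma is a version of a device of Hou and You \cite{HoY}.

\begin{lem}\label{lem:elim}
Let $\Lambda$ be constant and block-diagonal, and let $\partial$ be a complex multiple of $\partial_\omega$. Let $\cP$ act on each Fourier coefficient of a matrix function as the identity, as zero, or by taking the off-diagonal part. Suppose that $\partial-\ad\Lambda$ has an inverse of norm at most $b$ on $\cP\cA_a$. If $\|B\|_a\le1/(10b)$, then some $I+Y$ conjugates $\Lambda+B$ to $\Lambda+B'$, with
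\[
\cP B'=0,\qquad\|Y\|_a\le2b\|B\|_a,\qquad\|B'\|_a\le2\|B\|_a .
\]
\end{lem}

\begin{proof}
Let $\mathcal J=(\partial-\ad\Lambda)^{-1}\cP$. With $Y=\mathcal JX$ and $B'=(I-\cP)X$, the conjugacy equation becomes
\[
X=B+B\,\mathcal JX-(\mathcal JX)\,(I-\cP)X .
\]
The right-hand side maps the ball $\|X\|_a\le2\|B\|_a$ into itself, with Lipschitz constant at most $5b\|B\|_a\le\frac12$.
\end{proof}

The solution is a uniform limit of Picard iterates starting at $X=0$. It is therefore holomorphic in parameters, real for real data, and block-diagonal if $B$ is. For the same reason, the construction commutes with translations of $\phi$ and with constant block-diagonal similarities.

\subsection{Tame matrix families}

The sharp dependence on $\gamma$ requires estimates that do not depend on the size of the eigenvalues. Let $D$ be a disc of radius $r\le1$, let $cD$ be the concentric disc of radius $cr$, and let $b\ge2$. We call a holomorphic family of $n\times n$ matrices \emph{$b$-tame} on $D$ if
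\[
X(\zeta)=\sum_c\xi_cP_c(\zeta)+X'(\zeta),\qquad|P_c|\le b,\quad|X'|\le b .
\]
Here the $\xi_c$ are arbitrary complex constants, and the $P_c$ are holomorphic complementary projections. For block-diagonal families, we require the $P_c$ to be block-diagonal.

If a block-diagonal family $\Lambda$ is $b$-tame, then $\cL(\Lambda)$ is $b^C$-tame, with $C=C(N,\ell)$. Indeed, $w\mapsto\varrho(\sum w_cP_c)$ is multiplicative and is a Laurent polynomial $\sum_q w^q\Pi_q$. Its coefficients $\Pi_q$ are thus complementary projections of norm at most $b^C$, and $\cL(\sum\xi_cP_c)=\sum_q\ip{q,\xi}\Pi_q$. The same argument applies to the blocks of $\Lambda$, to $\ad\Lambda$, and to the restriction of $\ad\Lambda$ to off-diagonal matrices.

\begin{lem}\label{lem:tame}
Let $X$ be $b$-tame on $D$. Fix $\xi\in\C$ and put $\delta(\zeta)=\min\{1,\dist(\xi,\Sp X(\zeta))\}$. Then, with $C=C(n)$:
\begin{description}
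\item[(a)] $|(\xi-X)^{-1}|\le b^C\delta^{-n}$. In particular, if $\xi\in\Sp(X+X'')$, then $\delta^n\le b^C|X''|$.
\item[(b)] If $\zeta,\zeta'\in\frac12D$ and $\xi\in\Sp X(\zeta)$, then $\delta(\zeta')^n\le b^C|\zeta-\zeta'|/r$.
\item[(c)] If $\delta\ge1/b$ somewhere in $\frac14D$, then there is a set $Z$ of at most $C\log b$ points such that $\delta(\zeta)\ge\eta^{C\log b}$ whenever $\zeta\in\frac14D$, $0<\eta\le\frac12$ and $\dist(\zeta,Z)\ge\eta$.
\end{description}
\end{lem}

\begin{proof}
Put $\mathcal E=\sum_c(1+|\xi-\xi_c|)^{-1}P_c$ and $\chi=\det[\mathcal E(\xi-X)]$. The functions $\mathcal E$, $\mathcal E(\xi-X)$ and $\chi$ are holomorphic on $D$ and bounded by $b^C$.

For $0\le u\le1$, the eigenvalues of $\sum\xi_cP_c+uX'$ lie within $nb^2$ of the set $\{\xi_c\}$. By continuity in $u$, we can pair the eigenvalues $\mu_\alpha$ of $X$ with the $\xi_c$, repeated according to rank, so that $|\mu_\alpha-\xi_{c(\alpha)}|\le2n^2b^2$. Since $|\chi|=\prod_\alpha|\xi-\mu_\alpha|/(1+|\xi-\xi_{c(\alpha)}|)$, we obtain
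\[
b^{-C}\delta^n\le|\chi|\le b^C\delta .
\]
Now (a) follows from Cramer's rule for $\mathcal E(\xi-X)$, and (b) from Cauchy's estimate for $\chi$.

Statement (c) is the classic minimum modulus estimate. Rescale $D$ to the unit disc, which does not decrease distances. For $S=C\log b$, we have $|\chi|\le e^S$, and $|\chi(\zeta_1)|\ge e^{-S}$ at some $\zeta_1\in\frac14D$. Let $Z$ be the zero set of $\chi$ in $\frac12D$, and let $\beta$ be the corresponding Blaschke product. Then $|\chi/\beta|\le e^S$. Each factor of $\beta$ has modulus at most $2/3$ at $\zeta_1$, so there are at most $5S$ factors. Harnack's inequality for $S-\log|\chi/\beta|$ on $\frac12D$ gives $|\chi/\beta|\ge e^{-17S}$ on $\frac14D$. Hence $|\chi|\ge e^{-17S}(\eta/2)^{5S}$ at the points in question.
\end{proof}

\section{Solvability of the homological equation}\label{app:lin}

Fix $\rho>0$ and $b_0\ge2$. In this appendix, $C$ depends only on $A,E,k,\tau,\rho,b_0$, and $t_0$ is any number large enough in terms of these data. We set
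\[
t_{j+1}=t_j^{2N+10},\qquad r_j=e^{-\sqrt{t_j}},\qquad a_j=1/t_{j+3},\qquad\kappa_j=e^{-t_j^3}.
\]
We call an operator $T$ on $\cV$-valued functions \emph{invertible} if it has two properties. First, $Th=0$ has no continuous solution $h\ne0$. Second, for $0<a'<a\le\rho/2$ and $g\in\cA_a$, the equation $Th=g$ has a solution with $\|h\|_{a'}\le C_{a,a'}\|g\|_a$.

\begin{prop}\label{prop:lin}
Assume {\rm(N)}. Let $\omega\in\cD(1)$, and let $J\subset[\frac12,\infty)$ be a compact interval of length $|J|\ge\frac12$. Let $\hat A$ be a block-diagonal matrix whose blocks are similar to those of $A$, and suppose that $\zeta\hat A$ is $b_0$-tame on all unit discs centered in $J$. Let $M(\cdot\,;\zeta)\in\cA_{2\rho}$ be holomorphic on the $\rho$-neighborhood of $J$, with
\[
\|\zeta(M-\hat A)\|_{2\rho}\le\hat\epsilon\,e^{-t_2},\qquad0\le\hat\epsilon\le1 .
\]
Then there are sets $\cR_j\subset J$, $j\ge0$, covered by at most $|J|e^{2\sqrt{t_j}}$ intervals of length $4e^{-t_j}$, such that the following hold for $\zeta\in J$.
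\begin{description}
\item[(i)] If the family $M$ is block-diagonal and $\zeta$ lies in only finitely many $\cR_j$, then $\partial_\omega-\zeta\cL(M)$ is invertible.
\item[(ii)] If $\hat A=A$ and $\zeta$ lies in no $\cR_j$, then some $Q$ conjugates $\zeta M$ to a block-diagonal $\zeta\tilde M$, with
\[
\|Q-I\|_{3\rho/4}+\|\tilde M-A\|_{3\rho/4}\le\hat\epsilon\,e^{-t_1}.
\]
The operator $\partial_\omega-\zeta\cL(\tilde M)$ is invertible, with $C_{a,a'}$ independent of $\omega,\zeta,M$. If $M$ is real, so is $Q$.
\end{description}
\end{prop}

The proof occupies the rest of this appendix.

\subsection{The induction}

By repeated bisection, we obtain nested partitions of $J$ whose intervals of level $j$ have length in $(r_j/16,r_j/8]$. To such an interval $\cI$ we attach the disc $D$ of radius $r_j$ about its midpoint.

The analyticity widths $a_j$ tend to zero. To recover analyticity at the end, we treat all translates $M_\theta$ with $\theta\in\Theta=\{|\im\theta|<\rho\}$ at once. (For a different way of retaining analyticity, see Chavaudret \cite{Ch}.)

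A \emph{reduction} on $\cI$ is a triple $U,\Lambda,B$ of holomorphic maps from $D\times\Theta$ to $\cA_{a_j}$, with $\Lambda$ block-diagonal and independent of $\phi$, that satisfies (1)--(4) below.
\begin{description}
\item[(1)] $U$ conjugates $\zeta M_\theta$ to $\Lambda+B$. If $M$ is block-diagonal, so are $U$ and $B$.
\item[(2)] $\|U^{\pm1}\|_{a_j}\le e^{t_j}$ and $\|B\|_{a_j}\le\hat\epsilon e^{-t_{j+2}}$. For each $\theta$, the family $\Lambda$ is $e^{t_j}$-tame on $D$.
\item[(3)] For real $\theta$, there is a block-diagonal matrix $\Gamma(\zeta,\theta)$ with $U(\phi;\theta)=U(\phi+\theta;0)\Gamma^{-1}$ and $\Lambda(\theta)=\Gamma\Lambda(0)\Gamma^{-1}$. Hence also $B(\phi;\theta)=\Gamma B(\phi+\theta;0)\Gamma^{-1}$.
\end{description}
By (3) and holomorphy, the characteristic polynomials of the blocks of $\Lambda$ do not depend on $\theta\in\Theta$. Neither does
\[
\delta(\zeta,u)=\min\left\{1,\dist\left(iu,\Sp\cL(\Lambda(\zeta))\right)\right\}.
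\]
The last requirement is a transversality condition.
\begin{description}
\item[(4)] For every $u\in\R$, there is a $\zeta\in\frac14D$ with $\delta(\zeta,u)\ge e^{-t_j}$.
\end{description}

At level $0$, we take $U=I$, $\Lambda=\zeta\hat A$ and $B=\zeta(M_\theta-\hat A)$. The eigenvalues of $\cL(\Lambda)$ are $\zeta\beta$ with $\beta\in\Sp\cL(A)$, and $\beta\neq0$ by (N). Some $\zeta\in\frac14D$ has distance at least $r_0/C$ from all the points $iu/\beta$. This gives (4).

For any reduction and any $u$, Lemma \ref{lem:tame}(c) gives a set $Z(u)$ of at most $Ct_j$ points with
\begin{equation}\label{eq:cartan}
\delta(\zeta,u)\ge\eta^{Ct_j}\qquad\text{if }\zeta\in\tfrac14D,\quad\dist(\zeta,Z(u))\ge\eta,\quad 0<\eta\le\tfrac12 .
\end{equation}

Suppose that $\cI$ carries a reduction. We call a subinterval $\cI'\subset\cI$ of level $j+1$, with midpoint $\zeta'$, \emph{resonant} if
\[
\delta(\zeta',\ip{p,\omega})<\kappa_j\quad\text{for some }|p|\le t_{j+4}.
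\]
Let $\cR_j$ be the union of all resonant intervals of level $j+1$. By \eqref{eq:cartan} with $\eta=e^{-t_j}$, their midpoints lie within $e^{-t_j}$ of one of the sets $Z(\ip{p,\omega})$. Taken over all $\cI$ and $p$, these sets contain at most $16|J|r_j^{-1}(3t_{j+4})^kCt_j\le|J|e^{2\sqrt{t_j}}$ points. This proves the covering statement.

\subsection{The inductive step}

We construct a reduction on $\cI'$ in two cases: \emph{case I}, in which $M$ is block-diagonal, and \emph{case II}, in which it is not, but $\cI'$ is nonresonant. Write $t=t_j$, $\kappa=\kappa_j$ and $K=t_{j+3}$. The disc $D'$ of $\cI'$ lies in $\frac14D$. Since $r_{j+1}\le e^{-t^5}$, Lemma \ref{lem:tame}(b) gives
\begin{equation}\label{eq:move}
\Sp X(\zeta)\subset\{\xi:\dist(\xi,\Sp X(\zeta'))\le\kappa/8\},\qquad\zeta\in D',
\end{equation}
where $X$ is either block of $\Lambda$, or $\cL(\Lambda)$.

\medskip\noindent\emph{Step 1: Choice of shifts.} Steps 1 and 2 follow Eliasson's idea of removing resonances \cite{E92,E01}. Let $\mu_1,\dots,\mu_N$ be the eigenvalues of $\Lambda(\zeta')$, each assigned to its block. For $0\le n\le N$, put $L_n=K^{2n+1}\le t_{j+4}$. Define the $n$-th graph by joining $\alpha$ and $\beta$ if
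\[
|\mu_\alpha-\mu_\beta-i\ip{p,\omega}|<\kappa\quad\text{for some }|p|\le L_n .
\]
These $N+1$ graphs increase with $n$. Hence there is an $n<N$ for which the graphs $n$ and $n+1$ have the same components. We fix this $n$.

Summing along spanning trees of the $n$-th graph, we find integer vectors $|p_\alpha|\le NL_n$ such that the numbers $\tilde\mu_\alpha=\mu_\alpha-i\ip{p_\alpha,\omega}$ differ by less than $2N\kappa$ within each component. Then
\begin{equation}\label{eq:div}
|\tilde\mu_\alpha-\tilde\mu_\beta-i\ip{p,\omega}|\ge\kappa\qquad\text{for all }\alpha,\beta\text{ and }0<|p|\le L_{n+1}/2 .
\end{equation}
Within a component, this follows from $|\ip{p,\omega}|\ge t_{j+4}^{-\tau}\ge(2N+1)\kappa$. Between components, it follows from $|p+p_\alpha-p_\beta|\le L_{n+1}$. In case II, nonresonance of $\cI'$ gives \eqref{eq:div} also for $p=0$ if $\alpha$ and $\beta$ belong to different blocks. Finally, taking $p=p_\beta-p_\alpha$ in \eqref{eq:div} shows that $|\mu_\alpha-\mu_\beta|\ge\kappa$ whenever $p_\alpha\ne p_\beta$.

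\medskip\noindent\emph{Step 2: Removal of resonances.} Let $O_c$ be the components of the union of the open discs of radius $\kappa/4$ about the $\mu_\alpha$. All $\mu_\alpha\in O_c$ have the same vector $p_\alpha=:p_c$. Let $\xi_c$ be one of these eigenvalues, and let $P_c$ be the Riesz projection of $\Lambda$ for $O_c$. By \eqref{eq:move} and Lemma \ref{lem:tame}(a), the $P_c$ are holomorphic on $D'\times\Theta$, block-diagonal and complementary, with
\[
|P_c|+|(\Lambda-\xi_c)P_c|\le e^{Ct^3}.
\]
The function $S(\phi)=\sum_ce^{i\ip{p_c,\phi}}P_c$ conjugates $\Lambda+B$ to $\tilde\Lambda+\tilde B$, where $\tilde B=S^{-1}BS$ and
\[
\tilde\Lambda=\sum_c\left(\xi_c-i\ip{p_c,\omega}\right)P_c+\sum_c(\Lambda-\xi_c)P_c .
\]
Thus $\tilde\Lambda$ is $e^{Ct^3}$-tame on $D'$. For $a=1/L_n\le a_j$, we have $\|S^{\pm1}\|_a\le e^{Ct^3}$ and $\|\tilde B\|_a\le\hat\epsilon e^{Ct^3-t_{j+2}}$.

By \eqref{eq:move}, each eigenvalue of a block of $\tilde\Lambda(\zeta)$ has the form $\mu-i\ip{p_\alpha,\omega}$. Here $\mu$ is an eigenvalue of the same block of $\Lambda(\zeta)$, the index $\alpha$ belongs to that block, and $|\mu-\mu_\alpha|\le\kappa/8$. Hence \eqref{eq:div} holds for the eigenvalues of $\tilde\Lambda$ throughout $D'$, with $\kappa/2$ in place of $\kappa$.

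\medskip\noindent\emph{Step 3: Elimination.} Let $\cP$ retain the modes $0<|p|\le L_{n+1}/2$ and, in case II, the off-diagonal part of the mean. By Lemma \ref{lem:tame}(a), Lemma \ref{lem:elim} applies to $\tilde\Lambda+\tilde B$ with $b=e^{Ct^3}$. It gives $Y$ and $B'$ with
\begin{equation}\label{eq:Y}
\|Y\|_a+\|B'\|_a\le\hat\epsilon\,e^{Ct^3-t_{j+2}} .
\end{equation}
In both cases, the mean $\hat B'_0$ is block-diagonal. We put
\[
U^+=US(I+Y),\qquad\Lambda^+=\tilde\Lambda+\hat B'_0,\qquad B^+=B'-\hat B'_0 .
\]
Then (1) holds. The function $B^+$ has only modes $|p|>L_{n+1}/2$, and $a_{j+1}\le a/2$. Therefore
\[
\|B^+\|_{a_{j+1}}\le e^{-K^2/4}\|B'\|_a\le\hat\epsilon e^{-t_{j+3}} .
\]
The rest of (2) follows from $Ct^3\le t_{j+1}$.

For (3), write $S^0$ for the function $S$ at $\theta=0$. For real $\theta$, we have $S(\phi;\theta)=\Gamma S^0(\phi)\Gamma^{-1}$. Moreover, $S^0(\phi+\theta)=S^0(\phi)S^0(\theta)$, and $S^0(\theta)$ commutes with $\tilde\Lambda(0)$. Thus $US,\tilde\Lambda,\tilde B$ satisfy (3) with $\Gamma^+=\Gamma S^0(\theta)$. By the remark after Lemma \ref{lem:elim}, so do $U^+,\Lambda^+,B^+$.

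\medskip\noindent\emph{Step 4: Transversality.} By \eqref{eq:specL} and Step 2, there is a set $\mathcal Q$ of at most $C$ integer vectors such that
\[
\Sp\cL(\tilde\Lambda(\zeta))\subset\bigcup_{q\in\mathcal Q}\left(\Sp\cL(\Lambda(\zeta))-i\ip{q,\omega}\right),\qquad\zeta\in D' .
\]
Fix $u\in\R$. The discs of radius $r_{j+1}^2$ about the at most $Ct$ points of $\bigcup_qZ(u+\ip{q,\omega})$ have too little area to cover $\frac14D'$. At an uncovered point $\zeta$, \eqref{eq:cartan} gives
\[
\dist\left(iu,\Sp\cL(\tilde\Lambda(\zeta))\right)\ge e^{-Ct\sqrt{t_{j+1}}}\ge2e^{-t_{j+1}} .
\]
By \eqref{eq:Y} and Lemma \ref{lem:tame}(a), the spectrum of $\cL(\Lambda^+)$ lies within $e^{-t_{j+1}}$ of that of $\cL(\tilde\Lambda)$. This proves (4) and completes the step.

\subsection{Block-diagonalization}

Fix $\zeta$ as in statement (i) or (ii). All intervals containing $\zeta$ then carry reductions $U_j,\Lambda_j,B_j$. For (i), put $\tilde M=M$. We need block-diagonal matrices $V_j$, holomorphic for $|\im\theta|<\rho/2$, that conjugate $\zeta\tilde M_\theta$ to $\Lambda_j+B_j''$, with
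\begin{equation}\label{eq:V}
\|V_j^{\pm1}\|_{a_j}\le e^{2t_j},\qquad\|B_j''\|_{a_j}\le e^{-t_{j+2}/2}.
\end{equation}
For (i), we simply take $V_j=U_j$.

For (ii), consider the projections $U_jPU_j^{-1}$. By (3) and holomorphy in $\theta$, they have the form $P_j(\phi+\theta)$, with $P_j$ periodic and holomorphic on $\Theta$, and $P_0=P$. Since $S$ commutes with $P$, the difference of two consecutive projections is $U_jS[Y,P](I+Y)^{-1}S^{-1}U_j^{-1}$. By \eqref{eq:Y}, the $P_j$ converge uniformly on $\Theta$ to a projection $P_\infty$, and
\[
\|P_\infty-P_j\|_{3\rho/4}\le\hat\epsilon\,e^{-t_{j+2}/2}.
\]
At $\theta=0$, we have $\partial_\omega P_j=[\zeta M,P_j]-U_j[B_j,P]U_j^{-1}$. In the limit, $\partial_\omega P_\infty=[\zeta M,P_\infty]$. Define
\[
Q=I+(P_\infty-P)(2P-I),\qquad\tilde M=Q^{-1}\left(MQ-[M,P_\infty](2P-I)\right).
\]
Then $Q$ conjugates $\zeta M$ to $\zeta\tilde M$, and $QP=P_\infty Q$. It follows that $[\zeta\tilde M,P]=\partial_\omega P=0$, so $\tilde M$ is block-diagonal. The estimate in (ii) follows because $[A,P]=0$.

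The matrix $V=Q_\theta^{-1}U_j$ conjugates $\zeta\tilde M_\theta$ to $\Lambda_j+B_j$, and $[V,P]=Q_\theta^{-1}(P_j-P_\infty)_\theta U_j$. Its off-diagonal part thus has norm at most $2e^{t_j-t_{j+2}/2}$ in $\cA_{a_j}$. Let $V_j$ be its block-diagonal part. Taking block-diagonal parts in the conjugacy equation gives \eqref{eq:V}, with $V_jB_j''$ equal to the block-diagonal part of $VB_j$.

\subsection{Inversion}

Put $T_\theta=\partial_\omega-\zeta\cL(\tilde M_\theta)$, $\cU=\varrho(V_j)$ and $\mathcal B=\cL(B_j'')$. Then
\[
T_\theta=\cU\left(\partial_\omega-\cL(\Lambda_j)-\mathcal B\right)\cU^{-1},\qquad\|\cU^{\pm1}\|_{a_j}\le e^{Ct_j}.
\]
Choose $j_0$ such that $\zeta\notin\cR_j$ for $j\ge j_0$. For (ii), we take $j_0=0$. Let $j\ge j_0$, and let $\Pi$ be the truncation to $|p|\le t_{j+4}$. By \eqref{eq:move}, we have $\delta(\zeta,\ip{p,\omega})\ge\kappa_j/2$ for these $p$. By Lemma \ref{lem:tame}(a), the operators
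\[
\mathcal G=(\partial_\omega-\cL(\Lambda_j))^{-1}\Pi,\qquad R_j=\cU\mathcal G\cU^{-1}
\]
have norms at most $e^{Ct_j^3}$ on $L^2$, $\cA_0$ and $\cA_{a_j}$. The errors
\begin{equation}\label{eq:err}
I-T_\theta R_j=\cU(I-\Pi+\mathcal B\mathcal G)\cU^{-1},\qquad I-R_jT_\theta=\cU(I-\Pi+\mathcal G\mathcal B)\cU^{-1}
\end{equation}
have norms at most $e^{-t_{j+2}/3}$ from $\cA_{a_j}$ to $\cA_0$, because $I-\Pi$ has norm at most $e^{-a_jt_{j+4}}\le e^{-t_{j+3}}$ between these spaces.

\medskip\noindent\emph{Injectivity.} Let $h$ be continuous with $T_0h=0$, and put $v=\cU^{-1}h$. Then
\[
h=\cU\mathcal G\mathcal Bv+\cU(I-\Pi)v .
\]
The first term tends to zero in $L^2$ as $j\to\infty$. The $q$-th Fourier coefficient of the second is at most
\[
\sup|v|\sum_{|p|>t_{j+4}}|\hat\cU_{q-p}|\le e^{Ct_j-a_j(t_{j+4}-|q|)}\sup|h| ,
\]
which also tends to zero. Hence $h=0$.

\medskip\noindent\emph{Solvability.} Let $g\in\cA_a$ and $a''=(a+a')/2$. Let $|\im\theta|<a''$, and take $j\ge j_0$ so large that $a_j\le a-a''$. We have
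\[
(R_{j+1}-R_j)g_\theta=R_{j+1}(I-T_\theta R_j)g_\theta-(I-R_{j+1}T_\theta)R_jg_\theta .
\]
By \eqref{eq:err}, the $\cA_0$-norm of this difference is at most $e^{Ct_{j+1}^3-t_{j+2}/3}\|g\|_a$, which is summable in $j$. Thus $R_jg_\theta$ converges uniformly to a continuous solution $h(\cdot\,;\theta)$ of $T_\theta h=g_\theta$. This solution is holomorphic in $\theta$ and bounded by $C'\|g\|_a$, where $C'$ depends only on $a,a',j_0,t_0$ and the fixed data.

For real $\theta$, injectivity gives $h(\phi;\theta)=h(\phi+\theta;0)$. Therefore $\theta\mapsto h(0;\theta)$ is a bounded holomorphic extension of $h(\cdot\,;0)$ to the strip of width $a''>a'$. This proves that $T_0$ is invertible.

\medskip\noindent\emph{Reality.} If $M$ is real, then $X=Q^{-1}\overline{P_\infty}Q$ satisfies $\partial_\omega X=[\zeta\tilde M,X]$ on $\T^k$. Its off-diagonal part is a linear vector field in $\cV$ that lies in the kernel of $T_0$, and hence vanishes. So $X$ is a projection that commutes with $P$ and satisfies $|X-P|<1$. It follows that $X=P$, so $P_\infty$ and $Q$ are real. This completes the proof of Proposition \ref{prop:lin}. \qed

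\section{Existence, uniqueness and persistence of SSMs}\label{app:non}

\subsection{The NNM for complex frequency scales}\label{sub:nnm}

Write $\Omega=\omega/\zeta$ with $\omega\in\R^k$. On Fourier modes, $\zeta^{-1}\partial_\omega$ acts by the numbers $i\ip{p,\omega}/\zeta$. For $|\arg\zeta|\le\vartheta$, these lie in a closed double sector about the imaginary axis. For small $\vartheta$, this sector misses $\Sp A$. Then $(\zeta^{-1}\partial_\omega-A)^{-1}$ is bounded on every $\cA_a$, uniformly in $\omega$ and $\zeta$.

Choose $\rho$ so small that $f_0$ and $f_1$ are bounded and holomorphic for $|x|,|\epsilon|,|\im\phi|<3\rho$, and that $|\arg\zeta|\le\vartheta$ on the $\rho$-neighborhood of $[\frac12,\infty)$. For small $\epsilon$, the equation $x=(\zeta^{-1}\partial_\omega-A)^{-1}(f_0+\epsilon f_1)$ is a contraction on a small ball of $\cA_{2\rho}$. It gives the NNM $x_\epsilon$ and the linearization $M=A+Df_0(x_\epsilon)+\epsilon D_xf_1$ along it. Both are holomorphic in $\zeta$ and real for real $\zeta$, and
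\begin{equation}\label{eq:M}
\|x_\epsilon\|_{2\rho}+\|M-A\|_{2\rho}\le C|\epsilon| .
\end{equation}

If (G) holds, we choose $\vartheta$ so that the sector also misses the spectrum of $\ad A$ on off-diagonal matrices. We then apply Lemma \ref{lem:elim} with $\partial=\zeta^{-1}\partial_\omega$, where $\cP$ takes off-diagonal parts. This gives a $Q$ that conjugates $M$ to a block-diagonal $\tilde M$. Both are holomorphic in $\zeta$ and real for real $\zeta$, and
\begin{equation}\label{eq:Q}
\|Q-I\|_{2\rho}+\|\tilde M-A\|_{2\rho}\le C|\epsilon| .
\end{equation}
The constants in \eqref{eq:M} and \eqref{eq:Q} do not depend on $\omega$ or $\zeta$.

\subsection{From the homological equation to the SSM}

The next proof uses weighted spaces of trajectories, as in Irwin's method (see de la Llave and Wayne \cite{LW}).

\begin{prop}\label{prop:non}
Assume {\rm(N)}. Let $\Omega$ be real, and let a real $Q$ conjugate $M$ to a block-diagonal $\tilde M$ with respect to $\partial_\Omega$. Suppose that $|\epsilon|$, $\|Q-I\|_{\rho/2}$ and $\|\tilde M-A\|_{\rho/2}$ lie below a constant determined by $A,E,f_0,f_1$. If $T=\partial_\Omega-\cL(\tilde M)$ is invertible, then \eqref{eq:sys} has a regular SSM over $E$.

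If, over a family of parameters, the two norms are $\mathcal O(\epsilon)$ and the bounds for $T^{-1}$ are uniform, then $h-h^0=\mathcal O(\epsilon)$ on a fixed complex domain.
\end{prop}

\begin{proof}
\emph{Taylor terms.} In the coordinates \eqref{eq:coords}, the system reads
\[
\dot y=\tilde M_yy+f_y,\qquad\dot z=\tilde M_zz+f_z,
\]
with $f_y,f_z$ analytic and of second order in $(y,z)$. We seek $H=\sum_{n=2}^\ell h_n$, with $h_n$ homogeneous of degree $n$ in $y$, such that $z=H$ is invariant up to order $\ell$. At degree $n$, this is an equation $Th_n=g_n$, where $g_n$ is a polynomial in the coefficients of $h_2,\dots,h_{n-1}$ and the Taylor coefficients of $f_y,f_z$. We solve these finitely many equations on decreasing strips. The solutions are real, since they are unique.

With $v=z-H$, the system becomes
\[
\dot y=A_yy+\Phi_y(y,v,\phi),\qquad\dot v=A_zv+\Phi_z(y,v,\phi).
\]
Here $\Phi$ is holomorphic, vanishes at $(y,v)=0$, has linear part $\tilde M-A$, and satisfies $\Phi_z(y,0,\phi)=\mathcal O(|y|^{\ell+1})$. Hence
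\begin{equation}\label{eq:Phi}
|D_{y,v}\Phi|\le\|\tilde M-A\|_{\rho/2}+C_1(|y|+|v|),\qquad|D_y\Phi_z|\le C_1(|y|^\ell+|v|).
\end{equation}

\emph{Existence.} By the definition of $\sigma=\sigma(E)$, there are $\alpha>0$ and $\beta=(\sigma+1)\alpha$ such that $\re\lambda<-\alpha$ on $\Sp A_y$ and $\re\lambda>-\beta$ on $\Sp A_z$. On continuous curves with the norm $\sup_{t\ge0}\max\{e^{\alpha t}|y(t)|,e^{\beta t}|v(t)|\}$, consider the equations
\begin{equation}\label{eq:LP}
y(t)=e^{A_yt}y_0+\int_0^te^{A_y(t-t')}\Phi_y\,dt',\qquad v(t)=-\int_t^\infty e^{A_z(t-t')}\Phi_z\,dt',
\end{equation}
with $\Phi$ evaluated at $(y(t'),v(t'),\phi+\Omega t')$. On the ball of radius $\delta_1\le1$, \eqref{eq:Phi} gives $|D_y\Phi_z|\le2C_1\delta_1e^{-\sigma\alpha t}$. The right-hand side of \eqref{eq:LP} therefore has Lipschitz constant at most $C_2(\|\tilde M-A\|_{\rho/2}+C_1\delta_1)$, with $C_2=C_2(A,E)$. This is at most $\frac12$ if $\delta_1$ is small.

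For small $y_0$, we obtain a unique solution in the ball. It has norm $\mathcal O(|y_0|)$, is holomorphic in $(y_0,\phi)$, and is real for real arguments. The second equation in \eqref{eq:LP} then gives $v(0)=\mathcal O(|y_0|^{\ell+1})$. We put $h(y_0,\phi)=H(y_0,\phi)+v(0)$.

Every trajectory in the ball solves \eqref{eq:LP}, because $e^{-A_zt}v(t)\to0$. For small $y_0$, the graph of $h$ thus consists exactly of the initial points of such trajectories. Forward time shifts do not increase the norm, so the graph is invariant.

\emph{Uniqueness.} Let $v=\tilde h(y,\phi)$ be an invariant graph of class $C^{\sigma+1}$ in $y$. Suppose that its Taylor terms of degree less than $n$ vanish, where $1\le n\le\ell$, and let $\xi(\phi)$ be the term of degree $n$. Let $\Psi(t)$ be the fundamental matrix of $\tilde M(\phi+\Omega t)$. For fixed $t$, trajectories on the graph satisfy
\[
y(t)=\Psi_y(t)y_0+\mathcal O(|y_0|^2),\qquad v(t)=\Psi_z(t)v(0)+\mathcal O(|y_0|^{n+1}).
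\]
Invariance then gives $\xi(\phi+\Omega t)=\varrho(\Psi(t))\xi(\phi)$, that is, $T\xi=0$. As $\xi$ is continuous, it vanishes. By induction, $\tilde h$ is both $o(|y|)$ and $\mathcal O(|y|^{\sigma+1})$, uniformly in $\phi$.

By Gronwall's inequality, small trajectories on this graph satisfy $|y(t)|\le C|y_0|e^{-\alpha t}$, and hence $|v(t)|\le C|y_0|e^{-\beta t}$. They lie in the ball, so they start on the graph of $h$.

\emph{Dependence on $\epsilon$.} The same construction yields $h^0$, with the constant coefficients $h_n^0=-\cL(A)^{-1}g_n^0$. We have $T(h_n-h_n^0)=g_n-g_n^0+\cL(\tilde M-A)h_n^0$. By induction, $h_n-h_n^0=\mathcal O(\epsilon)$. Thus $\Phi-\Phi^0=\mathcal O(\epsilon)$ on a fixed complex domain, and $C_1$ and $\delta_1$ are uniform. By Cauchy's estimates,
\[
|\Phi_y-\Phi_y^0|\le C|\epsilon|(|y|+|v|),\qquad|\Phi_z-\Phi_z^0|\le C|\epsilon|(|y|^{\ell+1}+|v|).
\]
The two contractions differ by $\mathcal O(\epsilon)$, and so do their fixed points.
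\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Since $2^n\omega\in\cD(\gamma)$ for $n\ge0$, it suffices to treat $s\in[1,2]$. We write
\[
s\omega=\omega'/\zeta,\qquad\omega'=\omega/\gamma\in\cD(1),\qquad\zeta=1/(s\gamma)\in J=[1/(2\gamma),1/\gamma].
\]
Let $Q$ and $\tilde M$ be as in \eqref{eq:Q}. Split $A=A_{\rm s}+A_{\rm n}$ into its semisimple and nilpotent parts. Multiplying the $n$-th vector of each Jordan chain by $\gamma^{n-1}$, we obtain a block-diagonal matrix $\Delta$ with
\[
\hat A:=\Delta^{-1}A\Delta=A_{\rm s}+\gamma A_{\rm n},\qquad|\Delta|\,|\Delta^{-1}|\le C\gamma^{1-\jmath}.
\]
On the unit disc about $\zeta_*\in J$, we have $\zeta\hat A=\zeta_*A_{\rm s}+[(\zeta-\zeta_*)A_{\rm s}+\zeta\gamma A_{\rm n}]$ and $|\zeta\gamma|\le2$. So $\zeta\hat A$ is $b_0$-tame with $b_0$ independent of $\gamma$, and $t_0$ can be fixed independently of $\gamma$. Furthermore,
\[
\|\zeta(\Delta^{-1}\tilde M\Delta-\hat A)\|_{2\rho}\le C\gamma^{-\jmath}|\epsilon|\le e^{-t_2}
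\]
if $c$ is small. We apply Proposition \ref{prop:lin}(i) to $\Delta^{-1}\tilde M\Delta$. It shows that $\partial_\Omega-\cL(\tilde M)$ is invertible unless $\zeta\in\limsup_j\cR_j$. This set has Hausdorff dimension zero, because $\sum_je^{2\sqrt{t_j}-dt_j}<\infty$ for every $d>0$. So does the corresponding set of $s$. Proposition \ref{prop:non} and \eqref{eq:Q} complete the proof. \qed

\subsection{Proofs of Theorem \ref{thm:pers} and Corollary \ref{cor}}

For Theorem \ref{thm:pers}, we use the same $\omega'$ and $J$, with $\hat A=A$ and $b_0=2+2|A|/\gamma$. Choose $t_0$ so large that $\bigcup_j\cR_j$ corresponds to a set of $s$ of measure at most $\eta$, and that $e^{-t_1}$ lies below the constant of Proposition \ref{prop:non}. By \eqref{eq:M}, Proposition \ref{prop:lin}(ii) applies with $\hat\epsilon=|\epsilon|/\epsilon_0$ if $\epsilon_0$ is small. Proposition \ref{prop:non} then gives both statements.

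For the corollary, make each discrete choice in Step 1 of Appendix \ref{app:lin} by taking the first option in a fixed enumeration, with eigenvalues ordered lexicographically. The set of triples $(\epsilon,\omega,s)$ excluded in the proof of Theorem \ref{thm:main} is then a Borel set. By Fubini's theorem, there is an $s\in[1,2]$ for which almost no pair $(\epsilon,\omega)$ is excluded. Since $s\cD(\gamma)\supset\cD(2\gamma)$, a regular SSM exists for almost every $(\epsilon,\Omega)$ with $|\epsilon|\le c\gamma^\jmath$ and $\Omega\in\cD(2\gamma)$. Letting $\gamma\to0$ along a sequence gives (i).

For fixed $\epsilon$, the same argument with $\gamma=(|\epsilon|/c)^{1/\jmath}$ gives a regular SSM for almost every $\Omega\in\cD(2\gamma)$. This proves (ii). \qed

\section{Proof of Theorem \ref{thm:opt}}\label{app:ex}

In all examples, the NNM is $x=0$. A regular SSM would be an analytic graph $z=h(y,\phi)$ in the original coordinates. For (i)--(v), the system has the form $\dot y=A_yy$, $\dot z=M_z(\phi)z+\epsilon g(y,\phi)$, with $g$ homogeneous in $y$ of degree $n\ge2$. The Taylor term $h_n$ of the graph would then solve
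\begin{equation}\label{eq:hn}
\partial_\Omega h_n=\cL(A_y\oplus M_z)h_n+\epsilon g .
\end{equation}

\subsection{Resonances and small divisors: Statements (i)--(iii)}

Let $g_*=\sum_pe^{-|p|}e^{i\ip{p,\phi}}$, which is real analytic. A violation of (R) necessarily has order $n\le\sigma(E)$. In both (i) and (ii), therefore, $\cL(A)$ has an eigenvalue $i\beta$, $\beta\in\R$, on the polynomials of some degree $2\le n\le\sigma(E)$. We can take $\beta=0$ in (i), while $\beta\ne0$ in (ii).

Let $\psi$ be a corresponding left eigenvector, and let $q$ be a real homogeneous polynomial map with $\psi(q)\ne0$. Take $M_z=A_z$ and $g=g_*q$. By \eqref{eq:hn}, the function $u=\psi(h_n)$ satisfies
\[
i\left(\ip{p,\Omega}-\beta\right)\hat u_p=\epsilon\,\psi(q)\,e^{-|p|}.
\]
For $\beta=0$, this fails at $p=0$, which proves (i).

For (ii), the numbers $\ip{p,\omega}$ with $|p|>L$ are dense in $\R$ for each $L$. The set of $s>0$ with $|s\ip{p,\omega}-\beta|<e^{-|p|}$ for some $|p|>L$ is thus open and dense. On the intersection of these sets, $\hat u_p$ cannot tend to zero.

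For (iii), take system \eqref{eq:toy} with $a=1$ and $g=g_*$. The divisors are $\ip{p,\Omega}-1-\epsilon$, and the same argument applies in the variable $\epsilon$.

\subsection{A topological obstruction: Statement (iv)}

Chern numbers over the torus of forcing phases are familiar from driven two-level quantum systems \cite{MRH,CMC}; see also Azimifard \cite{Az}. We use hyperbolicity to make a nontrivial invariant line bundle robust, and then apply the obstructions for the skew shift described by Katok \cite{Ka}.

It suffices to treat $k=2$. For $k>2$, we use the same forcing and average \eqref{eq:hn} over the other angles. Let
\[
H=\begin{pmatrix}n_3&n_1-in_2\\n_1+in_2&-n_3\end{pmatrix},\qquad \mathbf n=(n_1,n_2,n_3)=(\sin\phi_1,\ \sin\phi_2,\ \cos\phi_1+\cos\phi_2-1).
\]
For $y\in\R$ and $z\in\C^{2\times2}$, consider
\[
\dot y=-y,\qquad\dot z=(-2+i)z+\epsilon\left[Hz+zH+g(\phi)y^2\right].
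\]
Conditions (N) and (G) hold, and $\jmath=1$. Equation \eqref{eq:hn} becomes
\begin{equation}\label{eq:chern}
\partial_\Omega h=ih+\epsilon(Hh+hH)+\epsilon g .
\end{equation}

\medskip\noindent\emph{An invariant line bundle.} We have $|\mathbf n|^2=1+2(1-\cos\phi_1)(1-\cos\phi_2)\ge1$. The map $\mathbf n/|\mathbf n|$ has degree $\pm1$, since the north pole has one preimage and is a regular value. Hence the two eigenline bundles of $H$ have Chern numbers $1$ and $-1$.

Let $\Pi$ be the orthogonal projection onto the positive eigenline. The system $\dot\psi=(\epsilon H+[\partial_\Omega\Pi,\Pi])\psi$ preserves both eigenline bundles, and expands and contracts them at the rate $\epsilon|\mathbf n|$. After rescaling time by $\epsilon$, the system $\dot\psi=\epsilon H\psi$ is an $\mathcal O(|\Omega|/\epsilon)$ perturbation of it. We now use two classic facts. Exponential dichotomies persist under uniformly small perturbations, with nearby projections (Coppel \cite{Co}). For quasiperiodic systems with $C^\infty$ coefficients, the dichotomy bundles are $C^\infty$ (Johnson and Sell \cite{JoS}).

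Fix a Diophantine $\Omega$ with $|\Omega_1|+|\Omega_2|<c_1\epsilon$, where $c_1$ is small. Then $\dot\psi=\epsilon H\psi$ has smooth invariant line bundles $L^+$ and $L^-$ with opposite Chern numbers $\pm1$. Its fundamental matrix $\Psi$ has determinant one.

The homogeneous part of \eqref{eq:chern} has the flow $h\mapsto e^{it}\Psi h\Psi^*$. It preserves the splitting of $\C^{2\times2}$ into the four line bundles spanned by $\psi_\pm\psi_\pm^*$, where $\psi_\pm\in L^\pm$ and the signs are independent. Let $\Xi\cong L^+\otimes\overline{L^-}$ be the bundle spanned by $\psi_+\psi_-^*$. It has Chern number $\pm2$, and the flow preserves the norm $\|\psi_+\psi_-^*\|:=|\det(\psi_+,\psi_-)|$ on it.

\medskip\noindent\emph{The obstruction.} Choose a smooth unit section of $\Xi$ over the circle $\phi=(\vartheta,0)$. Transporting it by the homogeneous flow gives unit vectors $e(\vartheta,t)$. With $t_*=2\pi/|\Omega_2|$ and $\alpha=\Omega_1t_*$, we have
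\[
e(\vartheta,t_*)=c(\vartheta)\,e(\vartheta+\alpha,0),\qquad|c|=1 .
\]
The degree $d$ of $c$ is the Chern number up to sign, so $d\ne0$. Multiplying the section by $e^{ib(\vartheta)}$ multiplies $c$ by $e^{ib(\vartheta)-ib(\vartheta+\alpha)}$. Since $\alpha/2\pi$ is Diophantine, we can thus arrange that $c=c_0e^{id\vartheta}$.

Let $h$ be a continuous solution of \eqref{eq:chern}, and let $u(\vartheta)e(\vartheta,0)$ be its $\Xi$-component on the circle. Let $g^\Xi(\vartheta,t)e(\vartheta,t)$ be the $\Xi$-component of $g$. Then
\[
\overline{c(\vartheta)}\,u(\vartheta+\alpha)-u(\vartheta)=G(\vartheta):=\epsilon\int_0^{t_*}g^\Xi(\vartheta,t)\,dt .
\]
Define numbers of modulus one by $w_0=1$ and $w_{l+1}=\bar c_0e^{i(l+1)d\alpha}w_l$ for $l\in\mathbb Z$. Taking Fourier coefficients gives $w_l\hat G_{ld}=w_{l+1}\hat u_{(l+1)d}-w_l\hat u_{ld}$. Since $\hat u_j\to0$ as $|j|\to\infty$, we conclude that
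\[
\sum_{l\in\mathbb Z}w_l\hat G_{ld}=0 .
\]
The left-hand side is a continuous linear functional of $g\in C^\infty$. It is not zero, because a bump function $g^\Xi(t)$ gives $G\equiv1$. Hence it does not vanish on some Fourier mode in some matrix entry of $g$.

\medskip\noindent\emph{Choice of the forcing.} Let $g=\sum_pe^{-|p|}\xi_pe^{i\ip{p,\phi}}$, where all entries of the matrices $\xi_p$ are independent and uniformly distributed in $[0,1]$. For each pair $(\epsilon,\Omega)$ as above, the functional vanishes with probability zero. The set of $(g,\epsilon,\Omega)$ for which \eqref{eq:chern} has a continuous solution is the projection of a closed subset of a Polish space, and is therefore measurable. By Fubini's theorem, almost every $g$ has the property stated in (iv).

\subsection{Liouville directions: Statement (v)}

We use system \eqref{eq:toy} and apply Baire's theorem to the triples $(\omega,a,g)\in\R^k\times\cA_1\times\cA_1$ with $a$ real. Let $\mathcal F_n$ be the set of triples for which \eqref{eq:toyh}, with $\Omega=s\omega$, has a weak solution with $\|h\|_{L^2}\le n$ for some $s,|\epsilon|\in[1/n,n]$. By weak compactness, $\mathcal F_n$ is closed. Rationally independent vectors form a residual set, so it suffices to show that $\mathcal F_n$ has empty interior.

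Consider pairs $(\omega,a)$ such that the integer relations of $\omega$ are the multiples of one primitive vector $q$, and $a$ is a trigonometric polynomial with $\hat a_q\ne0$. These pairs are dense. Fix one of them. After an automorphism of the torus, we have $\phi=(\phi',\psi)$ and $\omega=(\omega',0)$, with $\omega'\in\R^{k-1}$ rationally independent. Moreover, $a=\bar a(\psi)+\partial_\omega b$ for real trigonometric polynomials $\bar a$ and $b$, with $\bar a$ nonconstant.

Put $\tilde h=e^{-i\epsilon b/s}h$ and $\tilde g=e^{-i\epsilon b/s}g$. Their Fourier coefficients in $\phi'$ satisfy
\[
i\left[s\ip{p,\omega'}-1-\epsilon\bar a(\psi)\right]\tilde h_p(\psi)=\epsilon\,\tilde g_p(\psi).
\]
If $h\in L^2$, then $\tilde g_p$ must vanish at each zero of the bracket. As $k-1\ge2$, the numbers $\ip{p,\omega'}$ are dense in $\R$. Near any $(s,\epsilon)$ with $s>0$ and $\epsilon\neq0$, there are thus two different $p$ for which the bracket has a simple zero that depends smoothly on $(s,\epsilon)$. This gives a necessary condition $\mathcal K_{s,\epsilon}g=0$, where $\mathcal K_{s,\epsilon}:\cA_1\to\C^2$ is a smooth family of surjective linear maps.

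Choose a complex plane $\mathcal W\subset\cA_1$ and a compact neighborhood $O$ of $(s,\epsilon)$ on which $\mathcal K_{s,\epsilon}|_{\mathcal W}$ is bijective. The set of $g$ satisfying the condition somewhere in $O$ is closed. It meets each translate of $\mathcal W\cong\R^4$ in a smooth image of the two-dimensional set $O$, so it is nowhere dense. Finitely many such neighborhoods cover the range $s,|\epsilon|\in[1/n,n]$. Hence $(\omega,a,g)\notin\mathcal F_n$ for a dense set of $g$, as required.

\subsection{Equal decay rates: Statement (vi)}

For $y,z\in\C$ and $k=1$, consider
\[
\dot y=(-1+i)y+\epsilon e^{-i\phi}z,\qquad\dot z=(-1+2i)z+\epsilon e^{i\phi}y .
\]
Here $\sigma(E)=\Sigma(E)=1$, so (N) and (R) are vacuous. The substitution $(y,z)=e^{(-1+i)t}(u,e^{i\phi}w)$ gives
\[
\dot u=\epsilon w,\qquad\dot w=\epsilon u+i(1-\Omega)w .
\]
This system conserves $|u|^2-|w|^2$. The tangent bundle of a regular SSM would be invariant in both time directions and would lie in the cone $|w|\le|u|/3$. Solutions in it would therefore have $(u,w)$ bounded on $\R$. For $|\Omega-1|<2|\epsilon|$, however, the eigenvalues have the nonzero real parts $\pm\sqrt{\epsilon^2-(\Omega-1)^2/4}$, so only the zero solution is bounded. \qed

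\begin{thebibliography}{99}

\bibitem{Az} Azimifard, A., A Chern-class obstruction to measurable eigensections of analytic quasi-periodic bundle cocycles. arXiv:2609.29577 (2026).

\bibitem{BH} Breunung, T., and Haller, G., Explicit backbone curves from spectral submanifolds of forced-damped nonlinear mechanical systems. \emph{Proc. R. Soc. A} \textbf{474} (2018) 20180083.

\bibitem{Buza} Buza, G., An application of the parameterization method to evolution flows associated to nonautonomous systems. arXiv:2610.18078 (2026).

\bibitem{CFL} Cabr\'e, X., Fontich, E., and de la Llave, R., The parameterization method for invariant manifolds I: Manifolds associated to non-resonant subspaces. \emph{Indiana Univ. Math. J.} \textbf{52} (2003) 283--328.

\bibitem{Ch} Chavaudret, C., Strong almost reducibility for analytic and Gevrey quasi-periodic cocycles. \emph{Bull. Soc. Math. France} \textbf{141} (2013) 47--106.

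\bibitem{Co} Coppel, W. A., \emph{Dichotomies in Stability Theory}. Lecture Notes in Math. \textbf{629}, Springer, Berlin (1978).

\bibitem{CMC} Crowley, P. J. D., Martin, I., and Chandran, A., Topological classification of quasi-periodically driven quantum systems. arXiv:1808.07884 (2018).

\bibitem{E92} Eliasson, L. H., Floquet solutions for the 1-dimensional quasi-periodic Schr\"odinger equation. \emph{Comm. Math. Phys.} \textbf{146} (1992) 447--482.

\bibitem{E01} Eliasson, L. H., Almost reducibility of linear quasi-periodic systems. \emph{Proc. Sympos. Pure Math.} \textbf{69} (2001) 679--705.

\bibitem{HK} Haller, G., and Kaundinya, R. S., Nonlinear model reduction to temporally aperiodic spectral submanifolds. \emph{Chaos} \textbf{34} (2024) 043152.

\bibitem{HP} Haller, G., and Ponsioen, S., Nonlinear normal modes and spectral submanifolds: Existence, uniqueness and use in model reduction. \emph{Nonlinear Dynamics} \textbf{86} (2016) 1493--1534. arXiv:1602.00560.

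\bibitem{HL} Haro, A., and de la Llave, R., A parameterization method for the computation of invariant tori and their whiskers in quasi-periodic maps: Rigorous results. \emph{J. Differential Equations} \textbf{228} (2006) 530--579.

\bibitem{HeY} He, H., and You, J., Full measure reducibility for generic one-parameter family of quasi-periodic linear systems. \emph{J. Dynam. Differential Equations} \textbf{20} (2008) 831--866.

\bibitem{HoY} Hou, X., and You, J., Almost reducibility and non-perturbative reducibility of quasi-periodic linear systems. \emph{Invent. Math.} \textbf{190} (2012) 209--260.

\bibitem{JoS} Johnson, R. A., and Sell, G. R., Smoothness of spectral subbundles and reducibility of quasi-periodic linear differential systems. \emph{J. Differential Equations} \textbf{41} (1981) 262--288.

\bibitem{JS} Jorba, \`A., and Sim\'o, C., On the reducibility of linear differential equations with quasiperiodic coefficients. \emph{J. Differential Equations} \textbf{98} (1992) 111--124.

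\bibitem{Ka} Katok, A., \emph{Combinatorial Constructions in Ergodic Theory and Dynamics}. AMS, Providence (2003).

\bibitem{KL} Kogelbauer, F., and de la Llave, R., Existence and regularity of stable resonant spectral submanifolds and linearization maps. arXiv:2609.18236 (2026).

\bibitem{Kr} Krikorian, R., R\'eductibilit\'e presque partout des flots fibr\'es quasi-p\'eriodiques \`a valeurs dans des groupes compacts. \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{32} (1999) 187--240.

\bibitem{LJH} Li, M., Jain, S., and Haller, G., Nonlinear analysis of forced mechanical systems with internal resonance using spectral submanifolds, Part I. arXiv:2106.05162 (2021).

\bibitem{LW} de la Llave, R., and Wayne, C. E., On Irwin's proof of the pseudostable manifold theorem. \emph{Math. Z.} \textbf{219} (1995) 301--321.

\bibitem{MRH} Martin, I., Refael, G., and Halperin, B., Topological frequency conversion in strongly driven quantum systems. \emph{Phys. Rev. X} \textbf{7} (2017) 041008.

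\bibitem{SP} Shaw, S. W., and Pierre, C., Normal modes for non-linear vibratory systems. \emph{J. Sound and Vibration} \textbf{164} (1993) 85--124.

\end{thebibliography}
\end{document}
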